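\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\R}{R}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\ff}{\mathfrak F}
\newcommand{\xx}{\mathfrak X}
\newcommand{\n}{\mathfrak N}
\newcommand{\sss}{\mathfrak S}
\newcommand{\gf}{\Gamma_\ff}
\newcommand{\iso}{\mathcal I_\ff}
\newcommand{\isop}{\mathcal I_{\ff(p)}}
\newcommand{\cT}{\mathcal T}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}

\begin{document}
\title[The non-$\ff$-graph]{Isolated vertices and diameter of the non-$\ff$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ff$ be a class of finite soluble groups, and join two elements of an arbitrary finite group when they generate a subgroup outside $\ff$. Lucchini and Nemmi asked whether the isolated vertices form a subgroup and whether the other vertices induce a connected graph. We prove that both answers are positive for every subgroup-closed Fitting class containing the cyclic groups, and that the diameter is then at most $3$, which is sharp. For hereditary saturated formations we determine the isolated vertices exactly, and we show that both answers are negative in general: a single such formation produces any number of components and any diameter greater than $1$.
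\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. Given a class $\ff$ and a group $G$, two distinct elements $x,y\in G$ are \emph{adjacent} if $\gen{x,y}\notin\ff$. We put
\[\iso(G)=\{x\in G\mid \gen{x,y}\in\ff \text{ for all } y\in G\},\]
and we call the graph $\gf(G)$ induced on $G\setminus\iso(G)$ the \emph{non-$\ff$-graph} of $G$. Following Lucchini and Nemmi \cite{LN1}, $\ff$ is \emph{semiregular} if $\iso(G)$ is always a subgroup, and \emph{connected} if $\gf(G)$ is always connected. A class is \emph{hereditary} if it is closed under taking subgroups.

Two cases are classical. For the class $\n$ of nilpotent groups, the isolated vertices form the hypercentre and the graph is connected \cite{AZ}. Its diameter is at most $3$, and this value occurs \cite{LN3}. For the class $\sss$ of soluble groups, the isolated vertices form the soluble radical $\R(G)$ and the diameter is at most $2$ \cite{GKPS}.

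The paper \cite{LN1} asks what happens for the other hereditary saturated formations of soluble groups. It proves semiregularity and connectedness for the supersoluble groups, for the groups with nilpotent derived subgroup, and for the classes $\n^t$ and $\sss_p\n^t$. It does the same for the regular formations, which were later described by Murashka \cite{Mu}. The sequel \cite{LN2} and the paper \cite{GL} treat further classes, and \cite{LN2} constructs disconnected graphs for some special hereditary classes. As far as we know, no formation with a disconnected graph has been exhibited.

\

Our first result finds the isolated vertices for every hereditary saturated formation of soluble groups. We write $\ff(p)$ for the value at $p$ of the canonical local definition of $\ff$. If some cyclic subgroup of $G$ is not in $\ff$, then its generator is adjacent to all other elements and $\iso(G)$ is empty, so this case may be set aside.

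\begin{thm}\label{isolated}
Let $\ff\subseteq\sss$ be a hereditary saturated formation, and let $G$ be a group whose cyclic subgroups belong to $\ff$. An element $x$ lies in $\iso(G)$ if and only if its normal closure $X$ is soluble and
\[xC_G(U)\in\isop\big(G/C_G(U)\big)\]
for every prime $p$ and every $p$-chief factor $U$ of $G$ covered by $X$.
\end{thm}

This gives a necessary and sufficient condition for semiregularity. For $2$-recognizable formations, the sufficiency is implicit in \cite[Theorem 2]{LN1}.

\begin{cor}\label{criterion}
A hereditary saturated formation $\ff$ with $\n\subseteq\ff\subseteq\sss$ is semiregular if and only if, for every prime $p$ and every group $S$ with a faithful irreducible $\mathbb F_pS$-module, the set $\isop(S)$ is empty or a subgroup.
\end{cor}

Recall that a hereditary class is a \emph{Fitting class} if it is closed under products of normal subgroups. Examples are $\n$, $\sss$, $\n^t$, $\sss_p\n^t$, the soluble groups of $p$-length at most $k$, and all products and intersections of the classes $\sss_\pi$ of soluble $\pi$-groups. Our main theorem answers both questions for all hereditary Fitting classes of soluble groups, with a diameter bound that does not depend on the class.

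\begin{thm}\label{fitting}
Let $\ff\subseteq\sss$ be a hereditary Fitting class and let $G$ be any finite group.
\begin{enumerate}
\item The set $\iso(G)$ is empty or a normal subgroup of $G$. Moreover, $\gen{x,g}\in\ff$ for all $g\in G$ if and only if $\gen{x^G,g}\in\ff$ for all $g\in G$.
\item Any two vertices of $\gf(G)$ are at distance at most $3$.
\end{enumerate}
\end{thm}

The case $\ff=\n$ shows that the bound is sharp. For the classes $\n^t$ and $\sss_p\n^t$, the arguments of \cite{LN1} give no bound on the diameter. We prove (2) by lifting a path of length three through chief factors, an idea used by Lucchini \cite{Lu} for the generating graph of a soluble group. The additional difficulty here is that the two end vertices may be non-isolated because of unrelated chief factors. The classification of the finite simple groups enters only through \cite{GKPS}.

\

Theorem \ref{fitting} fails completely for saturated formations. Let $\n_c$ be the class of nilpotent groups of class at most $c$. The formation $\n\n_1$ is semiregular and connected by \cite{LN1}.

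\begin{thm}\label{negative}
The following hold.
\begin{enumerate}
\item If $c\geq 11$, the hereditary saturated formation $\n\n_c$ is neither semiregular nor connected.
\item Let $\xx$ consist of the nilpotent groups whose Sylow $p$-subgroup has class less than $p^p$ for every $p$, and let $\ff$ be the hereditary saturated formation $\n\xx$. For all $s\geq1$ and $n\geq2$ there is a group $G$ such that $\iso(G)$ is not a subgroup and $\gf(G)$ has exactly $s$ components, each of diameter $n$.
\end{enumerate}
\end{thm}

The closest earlier result is due to Lucchini and Newton \cite{LNe}. They realize prescribed configurations of planes, and hence any number of components and any diameter, in the graph that joins $x$ and $y$ when $\gen{x,y}$ contains a fixed subgroup. We also prescribe planes, but here adjacency must be decided by the isomorphism type of $\gen{x,y}$.

The formations in Theorem \ref{negative} are not semiregular. We leave open whether every semiregular formation is connected.

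\section{Some preliminary results}

Commutators are left-normed, with $[a,b]=a^{-1}b^{-1}ab$. A \emph{$p$-chief factor} is a chief factor of $p$-power order. A normal subgroup $X$ \emph{covers} the chief factor $H/K$ if $H\leq KX$; in this case $H/K$ is $G$-isomorphic to $(H\cap X)/(K\cap X)$. Note that $X$ covers every chief factor that it does not centralize.

We call $H/K$ \emph{monolithic} if it is the only minimal normal subgroup of $G/K$. Every normal subgroup then either lies in $K$ or covers $H/K$. Any chief factor $H/K$ is $G$-isomorphic to a monolithic one, namely $HK^*/K^*$, where $K^*$ is a normal subgroup maximal subject to $K^*\cap H=K$.

Throughout this section $\ff\subseteq\sss$ is a hereditary saturated formation, and $\ch\ff$ is the set of primes $p$ with $C_p\in\ff$. We use the following facts from \cite[IV, \S\S3--4]{DH}. For $p\in\ch\ff$, the class $\ff(p)$ is a non-empty hereditary formation with $\sss_p\ff(p)=\ff(p)\subseteq\ff$. A soluble group $J$ belongs to $\ff$ if and only if its prime divisors lie in $\ch\ff$ and $J/C_J(A)\in\ff(p)$ for every $p$ and every $p$-chief factor $A$ of $J$. Writing $J^{\ff(p)}$ for the $\ff(p)$-residual, coprime action gives:
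\begin{equation}\label{coprime}
\begin{gathered}
\text{if $J\in\ff$, then every $p'$-element of $J^{\ff(p)}$}\\
\text{centralizes every normal $p$-subgroup of $J$.}
\end{gathered}
\end{equation}

\begin{prop}[\cite{BC1,BC2} and {\cite[IV, 3.16]{DH}}]\label{bc}
A hereditary Fitting class $\ff\subseteq\sss$ is a saturated formation, and $\ff(p)$ is again a hereditary Fitting class for every $p\in\ch\ff$.
\end{prop}

\begin{prop}[{\cite[Theorems 1.1 and 6.4]{GKPS}}]\label{gkps}
If $x_1,x_2\in G\setminus\R(G)$, then there is $y\in G$ such that neither $\gen{x_1,y}$ nor $\gen{x_2,y}$ is soluble.
\end{prop}

The next lemma refines the count of complements in \cite[Section 2]{LN1}.

\begin{lemma}\label{count}
Let $p\in\ch\ff$, let $U$ be an elementary abelian normal $p$-subgroup of $G$, and let $L=U\gen{a,b}$ with $a,b\in G$. Assume that $L/U\in\ff$ and $L/C_L(U)\notin\ff(p)$. Put $R=L^\ff$.
\begin{enumerate}
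\item[(a)] We have $R\neq1$, $C_R(L)=1$ and $L/C_L(R)\notin\ff(p)$. Moreover $[U,t]\leq R$ for every $p'$-element $t\in L^{\ff(p)}$.
\item[(b)] The $\ff$-projectors of $L$ are the complements of $R$, and they are conjugate under $R$. A subgroup $J$ with $JU=L$ belongs to $\ff$ if and only if it lies in a projector.
\item[(c)] Exactly $|U|^2/|R|$ pairs in $aU\times bU$ generate a subgroup in $\ff$.
\item[(d)] If $[R,a]\neq1$, then $\gen{a,b'}\in\ff$ for at most $|U|/p$ elements $b'\in bU$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L\in\ff$, then $L/C_L(U)\in\sss_p\ff(p)=\ff(p)$. Hence $L\notin\ff$, that is, $R\neq1$. Since $L/R\in\ff$, it also follows that $L/C_L(R)\notin\ff(p)$. The last claim in (a) is \eqref{coprime} applied to $L/R$.

As $R$ is abelian, the first claim in (b) is \cite[IV, 5.18]{DH}. The second holds because an $\ff$-maximal subgroup supplementing a nilpotent normal subgroup is a projector \cite[III, 3.14]{DH}.

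Let $T$ be a projector. Then $T\times C_R(L)\in\ff$, so $C_R(L)=1$ by the maximality of $T$. Thus $N_R(T)=1$ and there are exactly $|R|$ projectors. The subgroup $U_0=U\cap T$ is normal in $L$, so it does not depend on $T$, and $U=R\times U_0$.

Each projector meets each of $aU$ and $bU$ in a coset of $U_0$. If $(a',b')\in aU\times bU$ lies in $T\times T$, then $T=\gen{a',b'}U_0$, so the pair determines $T$. The number of pairs in (c) is therefore $|R||U_0|^2=|U|^2/|R|$.

Finally, if $a\in T$ and $\rho\in R$, then $a\in T^\rho$ if and only if $\rho$ centralizes $a$. So $a$ lies in at most $|C_R(a)|\leq|R|/p$ projectors, and (d) follows.
\end{proof}

\begin{lemma}\label{lift}
Let $p\in\ch\ff$, let $U$ be an elementary abelian normal $p$-subgroup of $G$, and let $L=U\gen{a,b}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $L/C_L(U)\notin\ff(p)$, but $\gen bC_L(U)/C_L(U)\in\ff(p)$;
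\item[(ii)] $[U,t,a]\neq1$ for some $p'$-element $t\in L^{\ff(p)}$.
\end{enumerate}
Then $\gen{a,b'}\notin\ff$ for at least $(1-1/p)|U|$ elements $b'\in bU$.
\end{lemma}

\begin{proof}
If $L/U\notin\ff$, every $b'$ works. Otherwise Lemma \ref{count} applies, and it suffices to check that $[R,a]\neq1$. In case (i), this holds because $L/C_L(R)\notin\ff(p)$, so that $L/C_L(R)$ is not generated by the image of $b$. In case (ii), it holds because $[U,t]\leq R$.
\end{proof}

\begin{lemma}\label{dich}
Let $x\in G$ have soluble normal closure $X$, and let $p\neq r$ be primes. Let $\Omega$ be a conjugation-invariant set of $r$-elements, and put $Y=\gen\Omega$. Suppose that $Y$ acts non-trivially on some $p$-chief factor covered by $X$. Then there are a monolithic $p$-chief factor $U=H/K$ covered by $X$ and an element $t\in\Omega$ acting non-trivially on $U$ such that one of the following holds in $G/K$:
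\begin{enumerate}
\item[(A)] $[U,t,x]\neq1$;
\item[(B)] $[X,U]=1$, $[X,Y]=U$ and $[x,t]\neq1$.
\end{enumerate}
In case {\rm(B)}, if $w\in Y$ is any $r$-element with $[x,w]\neq1$ in $G/K$, then $[x,w,w]\neq1$ in $G/K$.
\end{lemma}

\begin{proof}
It is enough to find a suitable chief factor, since we can then replace it by a monolithic one as explained above.

Suppose that some $p$-chief factor $U$ is centralized by neither $X$ nor $Y$. The subgroups $[U,t]$ with $t\in\Omega$ generate $U$, and $x$ does not centralize $U$. So (A) holds for some $t$.

Otherwise $W=[X,Y]$ centralizes all $p$-chief factors of $G$, so the soluble group $W$ is $p$-nilpotent. By hypothesis $p$ divides $|W|$. Hence $G$ has a $p$-chief factor $U=W/W_0$, and we work modulo $W_0$.

If $Y$ centralized $U$, then for each $g\in X$ the map $y\mapsto[g,y]$ would be a homomorphism from $Y$ to $U$. It would be trivial, as $Y$ is generated by $r$-elements, and this contradicts $U=[X,Y]$. So $Y$ does not centralize $U$, and therefore $X$ does. Since $C_G(Y)$ is normal and does not contain $X$, there is $t\in\Omega$ with $[x,t]\neq1$.

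Finally, let $w\in Y$ be an $r$-element centralizing $[x,w]\in U$. Then $1=[x,w^{|w|}]=[x,w]^{|w|}$, so $[x,w]=1$. This proves the last claim, and it also shows that $t$ acts non-trivially on $U$.
\end{proof}

\section{Proof of Theorem \ref{isolated}}

Suppose first that $x$ satisfies the stated condition, and let $J=\gen{x,y}$ with $y\in G$. The group $J/(J\cap X)$ is cyclic, so $J$ is soluble and its chief factors above $J\cap X$ are central. A $p$-chief factor $A$ of $J$ below $J\cap X$ is $J$-isomorphic to a section of a $p$-chief factor $U$ of $G$ below $X$. Thus $J/C_J(A)$ is a quotient of $JC_G(U)/C_G(U)\in\ff(p)$. Hence $J\in\ff$.

\

Conversely, let $x\in\iso(G)$. By Proposition \ref{gkps}, $X$ is soluble. Let $U$ be a $p$-chief factor covered by $X$, and put $C=C_G(U)$.

We claim that all cyclic subgroups of $G/C$ belong to $\ff(p)$. If not, then $G/C$ has an element of order $r^e$, where $r\neq p$ is a prime and $C_{r^e}\notin\ff(p)$. Apply Lemma \ref{dich} to
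\[\Omega=\{y^{r^{e-1}}\mid y\text{ is an $r$-element of }G\}.\]
We obtain a factor $U^*=H/K$ and an element $t=y^{r^{e-1}}$, and we work in $G/K$. Since $\ff(p)$ is hereditary, $t\in J^{\ff(p)}$ for every subgroup $J$ containing $y$. In case (A), Lemma \ref{lift}(ii) gives $y'\in yU^*$ with $\gen{x,y'}\notin\ff$. In case (B), $t$ does not centralize $[x,t]\in\gen{x,y}\cap U^*$, so $\gen{x,y}\notin\ff$ by \eqref{coprime}. Both conclusions contradict $x\in\iso(G)$, and the claim is proved.

Now suppose that $\gen{x,y}C/C\notin\ff(p)$ for some $y$. By the claim, Lemma \ref{lift}(i) applies in a quotient of $G$ in which $U$ is a minimal normal subgroup. It produces a neighbour of $x$, a contradiction. So $xC\in\isop(G/C)$.\qed

\begin{lemma}\label{subgroup}
Let $\ff$ and $G$ be as in Theorem \ref{isolated}. If $\isop(G/C_G(U))$ is empty or a subgroup for every $p$ and every $p$-chief factor $U$, then $\iso(G)$ is a normal subgroup of $G$.
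\end{lemma}

\begin{proof}
The set $\iso(G)$ is invariant under conjugation and contains $1$. Let $a,b\in\iso(G)$. Their normal closures $A$ and $B$ are soluble, and hence so is the normal closure $X\leq AB$ of $ab$.

Let $U$ be a $p$-chief factor covered by $X$, and put $C=C_G(U)$. By symmetry we may assume that $U$ is $G$-isomorphic to a chief factor below $A$. By Theorem \ref{isolated}, $\isop(G/C)$ contains $aC$, so it is a subgroup. It also contains $bC$, because either $b\in C$ or $B$ covers $U$. So it contains $abC$, and $ab\in\iso(G)$ by Theorem \ref{isolated}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
The condition is sufficient by Lemma \ref{subgroup}. Conversely, let $U$ be a faithful irreducible $\mathbb F_pS$-module, let $G=U\rtimes S$, and suppose that $\isop(S)\neq\emptyset$. Then $1\in\isop(S)$. By Theorem \ref{isolated} and the inclusion $\sss_p\ff(p)\subseteq\ff$, the set $\iso(G)$ is the full preimage of $\isop(S)$. So if $\iso(G)$ is a subgroup, then so is $\isop(S)$.
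\end{proof}

\begin{proof}[Proof of Theorem \ref{fitting}\,{\rm(1)}]
We may assume that all cyclic subgroups of $G$ belong to $\ff$. We argue by induction on $|G|$, for all hereditary Fitting classes simultaneously. By Proposition \ref{bc} and Lemma \ref{subgroup}, $\iso(G)$ is a normal subgroup.

The same induction shows that $\iso(G)=G$ implies $G\in\ff$. Indeed, $G$ is then soluble. For each $p$-chief factor $U$, Theorem \ref{isolated} gives $\isop(G/C_G(U))=G/C_G(U)$, so $G/C_G(U)\in\ff(p)$.

Now let $x\in\iso(G)$ and $g\in G$, and put $X=\gen{x^G}$ and $L=X\gen g$. Then $X\leq\iso(G)$, so $X\leq\iso(L)$. As in \cite{LN1}, we also have $g\in\iso(L)$, because $\gen{g,g^ih}=\gen{g,h}\in\ff$ for all $h\in X$. Hence $\iso(L)=L$ and $L\in\ff$. The converse holds because $\ff$ is hereditary.
\end{proof}

\section{Connectedness of $\gf$}

In this section we prove Theorem \ref{fitting}\,(2), so $\ff\subseteq\sss$ is a hereditary Fitting class. If a prime divisor of $|G|$ is not in $\ch\ff$, then an element of that order is adjacent to all other elements. We therefore assume that all prime divisors of $|G|$ lie in $\ch\ff$.

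\begin{defn}
Let $x\in\R(G)$ have normal closure $X$. A \emph{tower} for $x$ is a sequence of monolithic $p_i$-chief factors $U_i=H_i/K_i$, for $1\leq i\leq k$, all covered by $X$, with the properties below. Here $C_i=C_G(U_i)$, $\ff_0=\ff$ and $\ff_i=\ff_{i-1}(p_i)$.
\begin{enumerate}
\item For $i<k$ we have $C_i\leq K_{i+1}$, the factor $U_i$ is complemented in $G/K_i$, and all prime divisors of $|G/C_i|$ lie in $\ch\ff_i$.
\item There are a prime $r\notin\ch\ff_k$ and an $r$-element $t$, acting non-trivially on $U_k$, such that {\rm(A)} or {\rm(B)} of Lemma \ref{dich} holds in $G/K_k$. Here $U=U_k$, and $Y$ is the subgroup generated by all $r$-elements.
\end{enumerate}
We call $D=C_k$ the \emph{top} of the tower.
\end{defn}

Condition (1) ensures that $p_i\in\ch\ff_{i-1}$ for all $i$, so each $\ff_i$ is a hereditary Fitting class. Since $r\notin\ch\ff_k$, every $r$-element of a group $J$ lies in $J^{\ff_k}$.

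\begin{defn}
Let $E$ be a normal subgroup of $G$. A non-empty subset $\cT$ of $G$ is \emph{$E$-thick} if, for every prime $q$, every $q$-chief factor $A/B$ with $A\leq E$ and every $y\in\cT$, a proportion at least $1-1/q$ of the cosets of $B$ in $yA$ meet $\cT$.
\end{defn}

For example, every coset of $E$ is $E$-thick. The proof has four steps.

\begin{step}\label{tower}
Every vertex $x\in\R(G)$ of $\gf(G)$ has a tower.
\end{step}

\begin{proof}
We use induction on $|G|$. Suppose that $X$ covers a $p$-chief factor $U$ such that $|G/C_G(U)|$ has a prime divisor $r\notin\ch\ff(p)$. Then Lemma \ref{dich}, applied to the set of all $r$-elements, gives a tower with $k=1$. So assume that there is no such factor.

By Theorem \ref{isolated}, there are a $p$-chief factor $U$ covered by $X$ and a subgroup $J=\gen{x,y}$ such that $\bar J=JC_G(U)/C_G(U)\notin\ff(p)$. The formation $\ff(p)$ is saturated and its characteristic contains all prime divisors of $|\bar J|$. Hence $\bar J^{\ff(p)}$ is not central in $\bar J$. So $[J^{\ff(p)},J]$ does not centralize $U$, and its normal closure $Z$ in $G$ is not $p$-nilpotent. Note that $Z\leq X$, because $J'\leq X$.

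Choose a normal subgroup $K_1$ maximal such that $ZK_1/K_1$ is not $p$-nilpotent, and work modulo $K_1$. There is a unique minimal normal subgroup $U_1$, and it is a $p$-subgroup of $Z$. The normal $p$-complement of $Z/U_1$ has the form $QU_1/U_1$ for some $p'$-subgroup $Q$. Since $Z$ is not $p$-nilpotent, $Q$ is not normal in $G$ and does not centralize $U_1$. By the Frattini argument, the normalizer of $Q$ is a complement of $U_1$.

Put $C_1=C_G(U_1)$. Since $Z\not\leq C_1$, we have $J^{\ff(p)}\not\leq C_1$, that is, $JC_1/C_1\notin\ff(p)$. By our assumption, all prime divisors of $|G/C_1|$ lie in $\ch\ff(p)$. By induction, $xC_1$ has a tower in $G/C_1$ with respect to $\ff(p)$. Placing $U_1$ in front of it gives a tower for $x$.
\end{proof}

\begin{step}\label{thick}
If $x$ has a tower with top $D$, then $x$ has a $D$-thick set of neighbours.
\end{step}

\begin{proof}
For $i=k,\dots,1$ we construct a $D$-thick set $\cT_i$, which is a union of cosets of $K_i$, such that $\gen{x,y}K_i/K_i\notin\ff_{i-1}$ for all $y\in\cT_i$. The required set is $\cT_1$. We write $y_r$ for the $r$-part of an element $y$.

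\smallskip
\noindent\emph{The case $i<k$, and the case $i=k$ under {\rm(A)}.} Put $\cT=\cT_{i+1}$ if $i<k$, and $\cT=tD$ if $i=k$. In both cases $\cT$ is $D$-thick and is a union of cosets of $C_i$, and hence of $H_i$. Define
\[\cT_i=\{y\in\cT\mid\gen{x,y}K_i/K_i\notin\ff_{i-1}\}.\]
For $y\in\cT$, apply Lemma \ref{lift} in $G/K_i$, using (i) if $i<k$ and (ii) with the element $y_r$ if $i=k$. We obtain:
\begin{equation}\label{dense}
\text{a proportion at least $1-1/p_i$ of the cosets of $K_i$ in $yH_i$ lie in $\cT_i$.}
\end{equation}
In particular $\cT_i\neq\emptyset$. Let $y\in\cT_i$, and let $A/B$ be an abelian chief factor with $A\leq D$. Since $U_i$ is monolithic, there are three possibilities.
\begin{itemize}
\item If $A\leq K_i$, then $yA\subseteq\cT_i$.
\item If $B$ covers $U_i$, then by \eqref{dense} every coset of $B$ that meets $\cT$ also meets $\cT_i$.
\item Otherwise $A\cap K_i=B$ and $AK_i=H_i$. The cosets of $B$ in $yA$ then correspond bijectively to the cosets of $K_i$ in $yH_i$, and \eqref{dense} applies directly.
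\end{itemize}
So $\cT_i$ is $D$-thick.

\smallskip
\noindent\emph{The case $i=k$ under {\rm(B)}.} Put $p=p_k$, $U=U_k$ and $\bar X=XK_k/K_k$, and define
\[\cT_k=\{y\in G\mid[x,y_r]\notin K_k\}.\]
This set contains $t$. If $y\in\cT_k$, then $\gen{x,y}K_k/K_k\notin\ff_{k-1}$, by \eqref{coprime} and the last claim of Lemma \ref{dich}.

Let $y\in\cT_k$, and let $A/B$ be a $q$-chief factor with $A\leq D$. Let $\hat A$ and $\hat B$ be the groups of automorphisms of $\bar X$ induced by $A\cap Y$ and $B\cap Y$, and let $\sigma$ be the automorphism induced by $y_r$. The group $\hat A$ centralizes both $U$ and $\bar X/U$. So it is a $p$-group, and $\alpha\mapsto[x,\alpha]$ is a homomorphism from $\hat A$ to $U$.

Consider the set
\[S=\{\alpha\in\hat A\mid\sigma^\alpha\text{ fixes }xK_k\}.\]
The elements $u\in U$ for which $\sigma$ fixes $xu$ form a coset of $C_U(\sigma)$, if there are any. Hence $S$ is empty or a coset of a subgroup of $\hat A$. Since $1\notin S$, we get $|S|\leq|\hat A|/p$.

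Let $g\in yA$. Then $g_r\in y_r(A\cap Y)$, so by Sylow's theorem in $\gen\sigma\hat A$, the element $g_r$ induces $\sigma^\alpha$ for some $\alpha\in\hat A$. If $a\in A\cap Y$ induces $\hat a$, then $g^a\in\cT_k$ if and only if $\alpha\hat a\notin S$. Thus a proportion at least $1-1/p$ of each $(A\cap Y)$-class in $yA$ lies in $\cT_k$. This settles the case $q=p$.

If $q\neq p$, then $\hat A=\hat B$. So every $g\in yA$ has a $(B\cap Y)$-conjugate in $\cT_k$, and this conjugate lies in $gB$. Hence $\cT_k$ is $D$-thick.
\end{proof}

\begin{step}\label{path}
Suppose that $x$ has a tower, that the normal subgroup $E$ covers all its factors $U_i$, and that $\cT$ is $E$-thick. Then there are $y\in G$ and $z\in\cT$ with $\gen{x,y}\notin\ff$ and $\gen{y,z}\notin\ff$.
\end{step}

\begin{proof}
Start with $y=t$ and any $z\in\cT$. For $i=k,\dots,1$ we replace $y$ by an element of $yH_i$ and $z$ by an element of $\cT\cap zH_i$, so that the images of $\gen{x,y}$ and $\gen{y,z}$ in $G/K_i$ lie outside $\ff_{i-1}$. After the stage $i=1$ we are done.

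At the start of stage $i$, the images of both subgroups in $G/C_i$ lie outside $\ff_i$. For $i=k$ this holds because their orders are divisible by $r$, and for $i<k$ it holds because $C_i\leq K_{i+1}$. Work in $G/K_i$, with $U=U_i$ and $p=p_i$, and put
\[\Omega_1=\{y'\in yU\mid\gen{x,y'}\notin\ff_{i-1}\},\qquad\Omega_2=(\cT K_i/K_i)\cap zU.\]

Both sets have size at least $(1-1/p)|U|$. For $\Omega_2$, apply thickness to the chief factor $(E\cap H_i)/(E\cap K_i)$. For $\Omega_1$, apply Lemma \ref{lift}, unless $i=k$ and (B) holds. In that case $\Omega_1=tU$ by \eqref{coprime}: for $u\in U$ we have $[x,tu]=[x,t]$, and the $r$-part of $tu$ acts on $U$ as $t$ does.

We need a pair in $\Omega_1\times\Omega_2$ that generates a subgroup outside $\ff_{i-1}$. Suppose that there is none. Then $L=U\gen{y,z}$ satisfies the hypotheses of Lemma \ref{count} for $\ff_{i-1}$. With $R=L^{\ff_{i-1}}$, part (c) of that lemma gives
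\[(1-1/p)^2\leq1/|R|.\]
Now $|R|$ is a power of $p$, and $|R|>2$ because $R\neq1$ and $C_R(L)=1$. So $p=2$, $|R|=4$, and equality holds. Therefore $|\Omega_1|=|U|/2$, and $\Omega_1\times\Omega_2$ consists of all the pairs in $yU\times zU$ that generate a subgroup in $\ff_{i-1}$. In particular,
\begin{equation}\label{split}
\Omega_1=\{y'\in yU\mid y'\text{ lies in an $\ff_{i-1}$-projector of }L\}.
\end{equation}

Suppose that $i=k$. The element $y=t$ has odd order and $1\neq[U,t]\leq R$. Since $|R|=4$, we get $[R,t]=R$. For a projector $T$, the $R$-conjugates of $T\cap yU$ then cover $yU$. So $\Omega_1=yU$ by \eqref{split}, a contradiction.

Suppose that $i<k$. Let $M$ be a complement of $U$ in $G/K_i$, and let $y_0$ be the element of $M\cap yU$. The subgroup $M\cap L\cong L/U$ lies in a projector of $L$, so $y_0\in\Omega_1$ by \eqref{split}.

The set $yU\setminus\Omega_1$ is non-empty, so Lemma \ref{count} also applies to $L_1=U\gen{x,y}$. It shows that $yU\setminus\Omega_1$ is the union of the sets $T\cap yU$, where $T$ runs through the projectors of $L_1$ containing $x$. By \eqref{split}, this union is invariant under conjugation by $U$. It therefore contains $T\cap yU$ for \emph{every} projector $T$ of $L_1$. But $M\cap L_1$ lies in a projector of $L_1$, so $y_0\notin\Omega_1$, a contradiction.
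\end{proof}

\begin{step}
Any two vertices $x_1,x_2$ of $\gf(G)$ are at distance at most $3$.
\end{step}

\begin{proof}
If $x_1,x_2\notin\R(G)$, they have a common neighbour by Proposition \ref{gkps}. So assume that $x_1\in\R(G)$. By Step \ref{path}, it suffices to find a normal subgroup $E$ covering the factors of a tower for $x_1$, together with an $E$-thick set of neighbours of $x_2$.

If $x_2\notin\R(G)$, choose $g$ with $\gen{x_2,g}$ not soluble. Then $E=\R(G)$ and the set $g\R(G)$ will do.

If $x_2\in\R(G)$, choose towers for $x_1$ and $x_2$ by Step \ref{tower}, with tops $D_1$ and $D_2$. By symmetry we may assume that $|D_1|\leq|D_2|$. If $D_2$ did not cover a factor $H_i/K_i$ of the tower for $x_1$, then we would have $D_2\leq K_i<D_1$, which is impossible. So we may take $E=D_2$ and apply Step \ref{thick} to $x_2$.
\end{proof}

\section{Proof of Theorem \ref{negative}}

We first show that the pairs of large nilpotency class in a $p$-group can be prescribed. A \emph{plane} is a $2$-dimensional subspace.

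\begin{lemma}\label{planes}
Let $V=\mathbb F_p^d$, let $\mathcal W$ be a non-empty set of planes of $V$, and let $m\geq p^d-p^{d-2}$. There are a $p$-group $P$ and an epimorphism $\varphi\colon P\to V$ such that, for $x,y\in P$,
\[\gamma_m(\gen{x,y})\neq1\iff\gen{\varphi(x),\varphi(y)}\in\mathcal W.\]
\end{lemma}

\begin{proof}
It suffices to treat the case $\mathcal W=\{W\}$. In general, we take the fibre product over $V$ of the groups attached to the individual planes.

Fix $0\neq v\in W$. There are $p^d-p^{d-2}$ linear forms on $V$ that do not vanish on $W$. List them all as $\lambda_1,\dots,\lambda_m$, with repetitions if necessary, so that $\lambda_i(v)=0$ exactly when $i\leq j$, where $1\leq j<m$. Choose $0\neq w\in W$ with $\lambda_m(w)=0$. Then $W=\gen{v,w}$, so $\lambda_i(w)\neq0$ for $i\leq j$.

Let $P$ be the group of pairs $(u,g)$, where $u\in V$ and $g$ is an upper unitriangular matrix of size $m+1$ over $\mathbb F_p$ with $g_{i,i+1}=\lambda_i(u)$ for all $i$. Put $\varphi(u,g)=u$ and $A(u)=\sum_i\lambda_i(u)E_{i,i+1}$, where the $E_{a,b}$ are the matrix units. If $x_i\in P$ and $\varphi(x_i)=u_i$, then
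\[[x_1,\dots,x_m]=\big(0,\ 1+[A(u_1),\dots,A(u_m)]\big),\]
with Lie brackets on the right.

Let $J=\gen{x,y}$. If $\varphi(J)\neq W$, then $W\not\leq\varphi(J)$, so some $\lambda_i$ vanishes on $\varphi(J)$. Every product of $m$ matrices $A(u)$ with $u\in\varphi(J)$ is then zero, and hence $\gamma_m(J)=1$.

Suppose that $\varphi(J)=W$. Bracket $A(w)$ with $A(v)$ a total of $m-j$ times. Since $\lambda_j(v)=0$, the result has entry $\lambda_j(w)\prod_{i>j}\lambda_i(v)\neq0$ in position $(j,m+1)$. Since $\lambda_m(w)=0$, for any matrix $Z$ and $2\leq i\leq j$ we have
\[[Z,A(w)]_{i-1,m+1}=-\lambda_{i-1}(w)Z_{i,m+1}.\]
So $j-1$ further brackets with $A(w)$ give a Lie product of weight $m$ with a non-zero entry in position $(1,m+1)$. Hence $\gamma_m(J)\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
In both parts $\ff=\n\xx$ for a hereditary formation $\xx$, with $\xx=\n_c$ in (1). Thus $\ff$ is a hereditary saturated formation with $\ff(q)=\sss_q\xx$ for all primes $q$.

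Take $P$ and $\mathcal W$ as in Lemma \ref{planes}, where $m$ is such that a $p$-group $J$ belongs to $\xx$ exactly when $\gamma_m(J)=1$. Let $q\neq p$ be an odd prime, let $N$ be the regular $\mathbb F_qP$-module, and put $G=N\rtimes P$. Extend $\varphi$ to $G$ by letting it vanish on $N$. Let $\Lambda$ be the graph whose vertices are the non-zero vectors lying in some plane of $\mathcal W$, two of them being adjacent when they span a plane of $\mathcal W$.

If $\varphi(x)$ and $\varphi(y)$ are not adjacent in $\Lambda$, then $\gen{x,y}N/N\in\xx$, so $\gen{x,y}\in\ff$. If they are adjacent, then by Lemma \ref{lift}(i) at least two thirds of the elements of $yN$ are adjacent to $x$. We draw three conclusions:
\begin{itemize}
\item the vertices of $\gf(G)$ are the preimages of the vertices of $\Lambda$;
\item $\varphi$ maps edges to edges;
\item $x$ and $x'$ have a common neighbour whenever $\varphi(x)$ and $\varphi(x')$ do.
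\end{itemize}
It follows that every walk of length at least $2$ in $\Lambda$ lifts to a walk with prescribed end vertices. Moreover, each edge $\{u,u'\}$ of $\Lambda$ lies in the triangle $\{u,u',u+u'\}$. Hence $\varphi$ induces a bijection between the components of $\gf(G)$ and those of $\Lambda$, and a component of $\Lambda$ of diameter at least $2$ has the same diameter as its preimage.

(1) Take $p=2$, $d=4$ and $m=c+1\geq12$, and let $\mathcal W$ consist of two complementary planes. Then $\gf(G)$ has two components. The set $\varphi(\iso(G))$ has $10$ elements, so $\iso(G)$ is not a subgroup.

(2) Take $d=s(n+1)+1$, a prime $p\geq d$, and $m=p^p$. Choose a basis of $V$ consisting of a vector $e$ and vectors $e_{a,i}$, for $1\leq a\leq s$ and $0\leq i\leq n$. Let
\[\mathcal W=\{\gen{e_{a,i-1},e_{a,i}}\mid1\leq a\leq s,\ 1\leq i\leq n\}.\]
The graph $\Lambda$ has $s$ components, one for each $a$. Each has diameter $n$, attained between $e_{a,0}$ and $e_{a,n}$. So the same is true of the components of $\gf(G)$.

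Finally, $\iso(G)$ contains the preimages of all vectors with a non-zero $e$-coordinate, and these preimages generate $G$. Since $\iso(G)\neq G$, it is not a subgroup.
\end{proof}

\end{document}
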